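\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\coat}{\operatorname{coat}}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

\title{A short proof of the combinatorial invariance of
Kazhdan--Lusztig polynomials on lower intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Delanoy and of Brenti,
Caselli and Marietti: in any Coxeter group, every special matching of an order
ideal satisfies the recursion for the $R$-polynomials. Hence the
$R$-polynomials and the Kazhdan--Lusztig polynomials on $[e,w]$ are determined
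by the poset $[e,w]$. We need no classification of special matchings. The
argument rests on the fact that a special matching adds at most one letter to a
reduced word.
\end{abstract}

\section{Introduction}

Lusztig and Dyer \cite{Dyer} asked whether every poset isomorphism
$\psi:[v,w]\to[v',w']$ between Bruhat intervals of two Coxeter groups satisfies
\begin{equation}\label{eq:P}
P_{x,y}=P_{\psi(x),\psi(y)}\qquad\text{for all }x,y\in[v,w].
\end{equation}
This paper concerns lower intervals, where $v$ and $v'$ are the identity
elements. The polynomials $P$ are computed from the polynomials $R$ by a
recursion that involves only the order, so it suffices to prove
\begin{equation}\label{eq:R}
R_{x,y}=R_{\psi(x),\psi(y)}\qquad\text{for all }x,y\in[e,w].
\end{equation}
Du Cloux \cite{dC00,dC03} proved this for a class containing the finite and
affine groups, and Brenti \cite{Brenti} for the symmetric groups. Their tool
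was the special matching, an order-theoretic substitute for multiplication by a
generator. It reduces \eqref{eq:R} to the following statement: if $M$ is a
special matching of an order ideal, $x<Mx$ and $y<My$, then
\begin{equation}\label{eq:main}
R_{Mx,My}=R_{x,y},\qquad R_{x,My}=(q-1)R_{x,y}+qR_{Mx,y}.
\end{equation}
We prove \eqref{eq:main} for all Coxeter groups (Corollary~\ref{cor:rec}), and
deduce invariance on lower intervals (Corollary~\ref{cor:inv}).

These results are due to Delanoy \cite{Del} and to Brenti, Caselli and Marietti
\cite{BCM}. Caselli and Marietti \cite{CM2} later derived them more briefly
from a classification of special matchings, which occupies \cite{CM1} and
\cite{CM2}. Two recent preprints give proofs of \eqref{eq:P} for arbitrary
intervals, with much more algebra. That of OpenAI \cite{OAI} uses moment-graph
sheaves and the Elias--Williamson theorem. That of Gao, Gui, Zeng and Zhang
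\cite{GGZZ} uses an equivariant Chow ring together with Dyer's theory of
reflection subgroups and reflection orders. The proof below uses only textbook
facts about reduced words.

We keep the induction that Brenti introduced in \cite{Brenti} and that is used
in \cite{BCM,Del}. If multiplication by a descent of $y$ commutes with $M$ on
$[e,y]$, then \eqref{eq:main} for $y$ follows from \eqref{eq:main} for a
shorter element. The whole difficulty is to find such a descent when $y$ is not
dihedral (Theorem~\ref{thm:main}).

Our contribution is a direct way to do this. A descent that fails to commute
with $M$ produces a dihedral element below $y$, which we call a pivot. One
statement, Proposition~\ref{prop:ins}, restricts where a third letter can be
inserted in a pivot. It takes the place of the seventeen propositions on rank
three in \cite[\S6]{Del}, and it contains several of the obstructions found
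there. If no descent of $y$ commutes with $M$, it leads to a word that $M$
would have to lengthen in two places at once. We never extend $M$ to a maximal
matching, assume that $y$ is large, or change the Coxeter matrix.

The statements in Sections \ref{sec:gen}--\ref{sec:dom} are essentially known.
We credit them as they occur and prove them all. Numbered references to
\cite{Del} are to its arXiv version.

\medskip
The remaining sections are:
\begin{trivlist}
\item[\S\ref{sec:gen}.] General facts
\item[\S\ref{sec:desc}.] The descent recursion for the $R$-polynomials
\item[\S\ref{sec:reg}.] A criterion for regularity
\item[\S\ref{sec:dom}.] A restriction on the domain
\item[\S\ref{sec:three}.] An obstruction in rank 3
\item[\S\ref{sec:fin}.] The general case
\end{trivlist}

\section{General facts}\label{sec:gen}

Let $(W,S)$ be a Coxeter system, with length $\ell$, Bruhat order $\le$ and
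Coxeter matrix $(m_{st})$, whose entries may be infinite. For $J\subseteq S$,
let $W_J$ be the subgroup generated by $J$. We write $v\lhd u$ when $u$ covers
$v$, and call the elements of $\coat(u)=\{v:v\lhd u\}$ the \emph{coatoms} of
$u$. A word \emph{contains} another if it has it as a subword, not necessarily
consecutive. The \emph{leftmost occurrence} of a subword takes each letter as
early as possible. We use the following facts from \cite[Chapters 1--3]{BB}.
\begin{itemize}
\item Every word contains a reduced word for the element it represents. Given a
reduced word of $u$, we have $v\le u$ if and only if it contains a reduced word
of $v$. The order is graded by $\ell$.
\item A word is reduced unless braid moves can produce two equal adjacent
letters. Any two reduced words of an element are connected by braid moves.
\item If $d$ is the shortest element of $W_Ju$, then $u=u'd$ with $u'\in W_J$
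and $\ell(u)=\ell(u')+\ell(d)$. The map $u\mapsto d$ preserves the order.
\end{itemize}
An element is \emph{rigid} if it has only one reduced word, and we then
identify it with that word. An alternating word in $s,t$ of length less than
$m_{st}$ is rigid.

\begin{remark}\label{rem:words}
Let $d\in W_J$ be rigid and $p\in S\setminus J$. Inserting $p$ anywhere in $d$
gives a reduced word: the new element differs from $d$ by a reflection and lies
outside $W_J$, so it is above $d$. Conversely, if $d\lhd u$ and $p\le u$, then
every reduced word of $u$ is $d$ with $p$ inserted. Two insertions give the
same element if and only if $p$ commutes with each letter of the segment $g$
between them. Indeed, if $gp=pg$ and $a$ is a letter of $g$, then $ap\le pg$,
which forces $ap=pa$.
\end{remark}

\begin{definition}
Let $Q$ be a nonempty order ideal of $W$, and let $M$ be an involution of $Q$
such that each $u\in Q$ either \emph{rises} ($u\lhd Mu$) or \emph{falls}
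($Mu\lhd u$). It is a \emph{special matching} if, for every rising $u$,
\begin{equation}\label{eq:coat}
\coat(Mu)=\{u\}\cup\{Mv: v\lhd u,\ v\text{ rises}\}.
\end{equation}
\end{definition}

This is the form of the definition used in \cite{Del}. Brenti's condition, that
$Mv\le Mu$ whenever $v\lhd u\ne Mv$, gives \eqref{eq:coat} when applied to the
coatoms of $u$ and of $Mu$. For $r\in S$, the \emph{multiplication matchings}
$u\mapsto ru$ and $u\mapsto ur$ are special matchings of $W$, by the subword
property.

From now on $M$ is a special matching of $Q$, and
\[
s=Me,\qquad u^+=\max(u,Mu).
\]
An element is \emph{principal dihedral} if it lies in $W_{\{s,t\}}$ for some
$t\in S$. Since $u\mapsto M(u^{-1})^{-1}$ is a special matching of $Q^{-1}$,
each statement below has a mirror image, with left and right exchanged. The
first is the usual lifting property \cite{Brenti,dC00}.

\begin{lemma}\label{lem:lift}
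Let $u\in Q$.
\begin{enumerate}
\item[(a)] If $u$ rises, then $[e,Mu]=[e,u]\cup M[e,u]$.
\item[(b)] If $v\le u$, then $Mv\le u^+$.
\item[(c)] If $v\lhd u$, $v$ rises and $u\ne Mv$, then $u$ rises and
$Mv\lhd Mu$.
\item[(d)] If $s\in J$ and $u\in W_J$, then $Mu\in W_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on $\ell(u)$. An element strictly below $Mu$ lies below $u$,
or below $Mv$ for some rising $v\lhd u$. This gives one inclusion. For the
other, let $x\le v\lhd u$. By induction $[e,v^+]$ is stable under $M$, so
$Mx\le v^+\le Mu$.

(b) By (a), $[e,u^+]$ is stable under $M$.

(c) By \eqref{eq:coat}, the only rising coatom of a falling element is its
image under $M$. So $u$ rises, and \eqref{eq:coat} applies to $u$.

(d) We may assume that $u$ rises. A generator $p\ne s$ rises, so by (a),
$p\le Mu$ implies $p\le u$.
\end{proof}

We often combine (b) with the following consequence of the subword property:
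\begin{equation}\label{eq:one}
\begin{gathered}
\text{\emph{every reduced word of $u^+$ comes from a reduced word of $u$}}\\
\text{\emph{by inserting at most one letter.}}
\end{gathered}
\end{equation}

The next lemma follows from results of Dyer \cite{Dyer} and Waterhouse
\cite{Wat}.

\begin{lemma}\label{lem:twins}
If $u\ne v$ and $\coat(u)=\coat(v)$, then $u,v\in W_J$ for some $J$ with
$|J|=2$.
\end{lemma}

\begin{proof}
If $r$ were a left descent of both, then $ru\lhd v$ would contradict
Lemma~\ref{lem:lift}(c) for left multiplication by $r$. Likewise $u$ and $v$
have no common right descent. Choose left descents $r$ of $u$ and $r'$ of $v$,
and let $J=\{r,r'\}$. Since $ru<v$ and $r'v<u$, the cosets $W_Ju$ and $W_Jv$
have the same shortest element $d$. A right descent of $d$ would be a right
descent of both $u$ and $v$, so $d=e$.
\end{proof}

\section{The descent recursion for the $R$-polynomials}\label{sec:desc}

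The $R$-polynomials satisfy $R_{y,y}=1$, $R_{x,y}=0$ for $x\not\le y$, and
\eqref{eq:main} for every multiplication matching \cite[\S5.1]{BB}. We use a
local version of the notions of regularity and reducibility of
\cite[\S3]{Del}.

\begin{definition}
A left descent $r$ of $y\in Q$ is \emph{regular} if $M(rx)=rMx$ for all
$x\le y$. (Note that $rx\le y$.) Regular right descents are defined
symmetrically. The element $y$ is \emph{irreducible} if it has no regular
descent on either side.
\end{definition}

\begin{proposition}[{cf.\ \cite{Brenti}, \cite[Proposition 3.5]{Del}}]
\label{prop:desc}
If every irreducible element of $Q$ is principal dihedral, then
\eqref{eq:main} holds for all rising $x,y\in Q$.
\end{proposition}

\begin{proof}
First let $y\in W_J$ with $J=\{s,t\}$. Put $f_0=1$, $f_1=q-1$, $f_2=(q-1)^2$,
and $f_{n+1}=(q-1)f_n+qf_{n-1}$ for $n\ge2$. For $v\in W_J$, let
$F_{u,v}=f_{\ell(v)-\ell(u)}$ if $u\le v$, and $F_{u,v}=0$ otherwise. We check
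\eqref{eq:main} for $F$. If $x\not\le y$, then $x\not\le My$ by
Lemma~\ref{lem:lift}(a), and all terms vanish. If $x\le y$, then $Mx\le My$.
Moreover $Mx\le y$ exactly when $\ell(y)-\ell(x)\ge2$, because $Mx\ne y$ and
elements of $W_J$ of different lengths are comparable. So \eqref{eq:main}
follows from the definition of the $f_n$. The same check applies to
multiplication by $s$ and by $t$. It therefore also shows that
$F_{u,v}=R_{u,v}$, which settles this case.

For the other $y$ we use induction on $\ell(y)$. In the free
$\mathbb Z[q]$-module with basis $\{[x]:x\in W\}$, put
$X_y=\sum_{x\le y}R_{x,y}[x]$. To a special matching $M$ attach the operator
on the span of its domain given by
\[
\theta_M[x]=(q-1)[x]+[Mx],\qquad \theta_M[Mx]=q[x]\qquad(x<Mx).
\]
For a rising $y$, the formulas \eqref{eq:main} for all rising $x$ say that
$X_{My}=\theta_MX_y$.

Let $N$ be multiplication by a regular descent of $y$. For $x\le y$, the set
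$O=\{x,Mx,Nx,MNx\}$ is stable under $M$ and $N$, and they commute on it. If
$|O|=2$, then $\theta_M=\theta_N$ on its span. Otherwise let $x_0$ be a
shortest element of $O$. By Lemma~\ref{lem:lift}(c), $MNx_0$ covers both $Mx_0$
and $Nx_0$. The span of $O$ is then a tensor product of two modules of rank
two, with $\theta_M$ acting on one factor and $\theta_N$ on the other. In both
cases the operators commute on the span of $O$.

Since $Ny<y<My$, the set $O$ containing $y$ has four elements, and its shortest
element is $v=Ny$. The induction hypothesis for $v$ gives
\[
X_{My}=\theta_NX_{Mv}=\theta_N\theta_MX_v=\theta_M\theta_NX_v=\theta_MX_y.
\qedhere
\]
\end{proof}

\section{A criterion for regularity}\label{sec:reg}

For $p\in S\setminus\{s\}$, the coatoms of $Mp$ are $p$ and $s$. So $S$ is the
union of
\[
A=\{p\in S: Mp=ps\}\qquad\text{and}\qquad B=\{p\in S: Mp=sp\},
\]
and $A\cap B$ consists of the generators that commute with $s$, including $s$.
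Here and below we assume $S\subseteq Q$, as we may after replacing $S$ by
$S\cap Q$. The mirror symmetry exchanges $A$ and $B$.

\begin{definition}
Let $t\in S\setminus\{s\}$, and let $a_0a_1\cdots a_k$ be an alternating word
in $s,t$ with $1\le k\le m_{st}-2$. The element $z=a_1\cdots a_k$ is a
\emph{left pivot of type $t$} if it lies in $Q$ and
\[
M(a_1\cdots a_k)=a_0a_1\cdots a_k,\qquad
M(a_2\cdots a_k)=a_0a_1\cdots a_{k-1}.
\]
\emph{Right pivots} are defined symmetrically.
\end{definition}

The four elements displayed are rigid, and $t$ does not commute with $s$.

\begin{remark}\label{rem:piv}
The left pivots of length one are the elements of $B\setminus A$, and the right
pivots of length one are those of $A\setminus B$. If $t\in A$, then $ts=Mt$
falls, so neither $ts$ nor $sts$ is a left pivot. Hence a left pivot of type
$t\in A$ either equals $st$ or contains $t$ twice. In both cases it contains
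$st$.
\end{remark}

\begin{proposition}[{cf.\ \cite[Proposition 4.1 and Remark 4.4]{Del}}]
\label{prop:reg}
If a left descent $r$ of $y\in Q$ is not regular, then $r$ is the first letter
of a left pivot $z\le y$.
\end{proposition}

\begin{proof}
Take a shortest $x\le y$ with $M(rx)\ne rMx$. Then $rx\ne Mx$. Also $x<rx$ and
$x<Mx$, since otherwise $rx$ or $Mx$ would be a shorter example. By
Lemma~\ref{lem:lift}(c), both $M(rx)$ and $rMx$ have length $\ell(x)+2$.
Applying \eqref{eq:coat} twice gives
\begin{align*}
\coat(M(rx))&=\{rx,Mx\}\cup\{M(rv): v\lhd x,\ \ell(M(rv))=\ell(v)+2\},\\
\coat(rMx)&=\{rx,Mx\}\cup\{rMv: v\lhd x,\ \ell(rMv)=\ell(v)+2\}.
\end{align*}
These sets are equal by the minimality of $x$. By Lemma~\ref{lem:twins},
$M(rx)$ and $rMx$ lie in some $W_J$ with $|J|=2$. The set $J$ contains $r$, and
it contains $s$ because $s\le Mx$. Write $J=\{s,t\}$, $z=rx$ and $k=\ell(z)$.

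The elements $Mz$ and $rMx$ of $W_J$ are distinct and have length $k+1$. So
$k+1<m_{st}$, and $Mz$ does not begin with $r$. Thus $Mz=a_0a_1\cdots a_k$ with
$a_1=r$, and $z=a_1\cdots a_k$. Finally $Mx$ is the element of $W_J$ of length
$k$ other than $z$, namely $a_0\cdots a_{k-1}$.
\end{proof}

\section{A restriction on the domain}\label{sec:dom}

The following is \cite[Theorem 5.1]{Del}. The first paragraph of the proof is
Delanoy's argument; \eqref{eq:one} then finishes it at once.

\begin{proposition}\label{prop:dom}
$Q\subseteq W_AW_B$.
\end{proposition}

\begin{proof}
Let $u$ be a shortest counterexample. It has no left descent in $A$ and no
right descent in $B$. Deleting the last letter of a reduced word of $u$ leaves
an element of $W_AW_B$ with no left descent in $A$, hence an element of $W_B$.
Likewise, deleting the first letter leaves an element of $W_A$. So every
reduced word of $u$ has the form $rgp$, with $r\in B\setminus A$,
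$p\in A\setminus B$ and $g$ a word in $A\cap B$.

By \eqref{eq:one}, a reduced word of $u^+$ comes from such a word $rgp$ by
inserting at most one letter. By Lemma~\ref{lem:lift}(b), it contains the rigid
words $Mr=sr$ and $Mp=ps$. The word $rgp$ contains neither. So the inserted
letter is $s$, and it stands both before $r$ and after $p$. This is impossible.
\end{proof}

Thus every element of $Q$ has a \emph{split} reduced word, consisting of a word
in $A$ followed by a word in $B$. In a split word, each letter of
$A\setminus B$ precedes each letter of $B\setminus A$.

\section{An obstruction in rank 3}\label{sec:three}

A third letter inserted in a pivot can always be moved to one of its ends.

\begin{proposition}\label{prop:ins}
Let $z=a_1\cdots a_k$ be a left pivot of type $t$, let
$p\in S\setminus\{s,t\}$, and suppose that
\[
u=a_1\cdots a_i\,p\,a_{i+1}\cdots a_k\in Q,\qquad 1\le i\le k.
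\]
If $p$ fails to commute with one of $a_1,\dots,a_i$, then $p$ commutes with all
of $a_{i+1},\dots,a_k$, so that $u=zp$. Moreover $M(zp)=a_0zp$ and $p\in B$.
\end{proposition}

\begin{proof}
We use Remark~\ref{rem:words} throughout. By Lemma~\ref{lem:lift}(c), $u$ rises
and $Mz\lhd Mu$. So a reduced word of $Mu$ is $a_0\cdots a_k$ with $p$
inserted. Deleting one letter from it gives a reduced word of $u$, which is
$a_1\cdots a_k$ with $p$ inserted. The deleted letter must be the initial
$a_0$. The letter $p$ does not precede it, because $u\ne pz$. Hence $Mu=a_0u$.

Suppose that $i<k$, and put
\[
x=a_2\cdots a_k=a_0\cdots a_{k-2},\qquad
v=a_2\cdots a_i\,p\,a_{i+1}\cdots a_k.
\]
Then $x\lhd v\lhd u$. By Lemma~\ref{lem:lift}(c), $v$ rises and
$Mx\lhd Mv\lhd Mu$. So deleting a letter from
$a_0\cdots a_i\,p\,a_{i+1}\cdots a_k$ gives a reduced word of $Mv$, and
deleting a second gives a reduced word of $v$. With $p$ omitted, these two
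words are $Mx=a_0\cdots a_{k-1}$ and $x=a_0\cdots a_{k-2}$. Comparing last
letters shows that we deleted the final $a_k$ and then $a_{k-1}$.

Thus $v$ is $x$ with $p$ inserted after $\min(i+1,k-1)$ letters. By definition
it is also $x$ with $p$ inserted after $i-1$ letters. So $p$ commutes with
$a_{i+1}$, and also with $a_{i+2}$ if $i+2\le k$. It therefore commutes with
all of $a_{i+1},\dots,a_k$.

In every case $u=zp$ and $Mu=a_0zp$. Finally $Mp\le a_0zp$ forces $Mp=sp$.
\end{proof}

\section{The general case}\label{sec:fin}

By Proposition~\ref{prop:reg}, each left descent of an irreducible element $y$
begins a left pivot below $y$, and each right descent ends a right pivot below
$y$. We first treat the crossed case, where $y$ involves letters of both
$A\setminus B$ and $B\setminus A$.

\begin{proposition}\label{prop:cross}
Every irreducible element lies in $W_A$ or in $W_B$.
\end{proposition}

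\begin{proof}
Suppose that $y$ is irreducible and lies in neither. A split word of $y$
contains a letter $p\in A\setminus B$, so its first letter is in $A$. That
first letter begins a left pivot $z=a_1\cdots a_k\le y$, of type $t$ say. If
$t\notin A$, then $z$ begins with $st$, and $p$ precedes every $t$ in the word.
So $s\,p\,a_2\cdots a_k\le y$, and Proposition~\ref{prop:ins} gives $p\in B$,
which is false. Hence $t\in A\setminus B$, and $z$ contains $st$ by
Remark~\ref{rem:piv}. Symmetrically, there is a right pivot $z'\le y$ of type
$t'\in B\setminus A$, and it contains $t's$.

Let $u$ be a shortest element of $Q$ above both $z$ and $z'$. In a split word
of $u^+$, fix occurrences of $Mz=a_0z$ and of $Mz'=z'a_0'$. The resulting
occurrence of $z$ avoids the first letter of the word. Suppose that it uses the
last letter. This letter is $s$, since every $t$ precedes every $t'$. We may
then use instead the $s$ of a subword $t's$ of the occurrence of $z'$, which
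comes after every $t$ and before $a_0'$.

So $z$ has an occurrence that avoids both ends of the word, and by symmetry so
does $z'$. Deleting both ends gives an element of $Q$ above $z$ and $z'$, of
length $\ell(u^+)-2<\ell(u)$. This contradicts the choice of $u$.
\end{proof}

\begin{proposition}\label{prop:uncross}
An irreducible element of $W_A$ is principal dihedral.
\end{proposition}

\begin{proof}
Let $y$ be a counterexample. Fix a left pivot $z=a_1\cdots a_k\le y$ whose
first letter is a left descent of $y$. Let $t$ be its type and $J=\{s,t\}$.
Since $t\in A$, Remark~\ref{rem:piv} shows that
\[
z=c\quad\text{or}\quad z=cs,\qquad\text{where the word $c$ ends in $st$.}
\]
Call a reduced word of $y$ \emph{admissible} if it begins with $a_1$.

\medskip\noindent
\emph{Step 1. If $p\in S\setminus J$ and $sp\le y$, then $ps=sp$. All descents
of $y$ lie in $J$.}

Suppose that $ps\ne sp$. In an admissible word, some $p$ follows the first $s$,
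and the leftmost occurrence of $z$ uses that $s$. Proposition~\ref{prop:ins}
gives $p\in B$. But $p\in A$, so $ps=sp$ after all.

A descent $p\notin J$ would begin or end a pivot of type $p$, so $ps\ne sp$. If
$p$ is a right descent, then $sp\le y$ because $s\le y$. If it is a left
descent, then $sp\le y$ by Remark~\ref{rem:piv}. Both contradict the first
assertion.

\medskip\noindent
\emph{Step 2. Every admissible word begins with $c$, and its first letter $p$
outside $J$ satisfies}
\begin{equation}\label{eq:p}
ps=sp,\qquad pt\ne tp,\qquad M(zp)=a_0zp.
\end{equation}

Write the word as $bp\cdots$, with $b$ a word in $J$. This $p$ and the leftmost
occurrence of $z$ form a subword $z_1pz_2$, where $z=z_1z_2$ and $z_1$ is the
shorter of $b$ and $z$. The same generators occur in $z_1$ as in $b$. Since $p$
is not a left descent of $y$, it fails to commute with one of them, and
Proposition~\ref{prop:ins} applies. It gives $M(zp)=a_0zp$ and $p\in A\cap B$.
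So $p$ commutes with $s$, and therefore not with $t$. As $p$ commutes with the
letters of $z_2$, there is no $t$ in $z_2$. Hence $b$ begins with $c$.

\medskip\noindent
\emph{Step 3. There are $u\le y$ and $p\in S\setminus J$ satisfying
\eqref{eq:p} such that $zp\le u$ and every reduced word of $u$ has the form}
\begin{equation}\label{eq:form}
c\,h\,t,\qquad\text{where $h$ is $sp$, or $ps$, or a word in $S\setminus J$.}
\end{equation}

By Steps 1 and 2, all letters of $y$ outside $J$ commute with $s$. In an
admissible word the last of them is followed by some $t$, since it is not a
right descent. Moving an $s$ to the left if necessary, we obtain an admissible
word $b\,g\,t\cdots$, with $b$ a word in $J$ and $g$ a nonempty word in
$S\setminus J$. Choose such a word with $bg$ as short as possible, and let $p$
be the first letter of $g$.

If $b\ne c$, then $b$ begins with $cs$, and we take $u=cspt$. Since
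$\ell(cs)\le k+1<m_{st}$ and $pt\ne tp$, braid moves produce only the words
$cspt$ and $cpst$.

Now let $b=c$. We claim that $z=c$. Otherwise $z=cs=c'ts$, where $c'$ contains
$t$ by Remark~\ref{rem:piv}. As $z\le y$, some $s$ follows $bgt$ in our word.
Then $c'\,p\,ts\le y$, contrary to Proposition~\ref{prop:ins}.

So $z=c$, and we take $u=cgt$. Consider a reduced word $cg't$ of $u$ with $g'$
a word in $S\setminus J$. A braid move cannot change its first letter, because
$2\le\ell(c)<m_{st}$. The result of the move is therefore the beginning of an
admissible word, and it starts with $c$ by Step 2. The rest of it is a reduced
word of $gt$. This has no $s$, and its first $t$ is its last letter by the
minimality of $bg$. So the form $cg't$ is preserved by braid moves, as
required.

\medskip\noindent
\emph{Step 4. The contradiction.}

We have $pt\le u$, and $t\in A\setminus B$ is a right pivot. The mirror image
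of Proposition~\ref{prop:ins} gives $M(pt)=pts$. Also
$M(zp)=a_0zp\ge a_0cp$. By Lemma~\ref{lem:lift}(b), $u^+$ lies above the two
rigid elements
\[
a_0\,c\,p\qquad\text{and}\qquad p\,t\,s.
\]
By \eqref{eq:one}, inserting at most one letter in some word $cht$ as in
\eqref{eq:form} produces both as subwords.

The word $cht$ does not contain $a_0cp$, because $ch$ does not contain $a_0c$.
It does not contain $pts$, because the only $t$ after a $p$ is the last letter.
So both subwords use the inserted letter, which is $p$, $s$ or $t$.
\begin{itemize}
\item An inserted $p$ must come last to produce $a_0cp$. It is then useless for
$pts$.
\item An inserted $s$ must come last to produce $pts$. It is then useless for
$a_0cp$.
\item An inserted $t$ produces $pts$ only if $h=ps$ and it is placed inside
$h$. It then follows the only $p$, and is useless for $a_0cp$.
\end{itemize}
This contradiction completes the proof.
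\end{proof}

Propositions \ref{prop:cross} and \ref{prop:uncross}, with the mirror image of
the latter, give:

\begin{theorem}\label{thm:main}
For any special matching of an order ideal of any Coxeter group, every
irreducible element is principal dihedral.
\end{theorem}

The hypothesis of Proposition~\ref{prop:desc} therefore always holds.

\begin{corollary}\label{cor:rec}
Let $M$ be a special matching of an order ideal $Q$ of a Coxeter group, and let
$x,y\in Q$ satisfy $x\lhd Mx$ and $y\lhd My$. Then
\[
R_{Mx,My}=R_{x,y},\qquad R_{x,My}=(q-1)R_{x,y}+qR_{Mx,y}.
\]
\end{corollary}

\begin{corollary}\label{cor:inv}
Let $\psi:[e,w]\to[e,w']$ be a poset isomorphism between lower intervals of two
Coxeter groups. Then $R_{x,y}=R_{\psi(x),\psi(y)}$ and
$P_{x,y}=P_{\psi(x),\psi(y)}$ for all $x,y\in[e,w]$.
\end{corollary}

\begin{proof}
For $R$ we use induction on $\ell(y)$, and may assume that $x\le y$ and
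$y\ne e$. Let $r$ be a left descent of $\psi(y)$. Then $Mu=\psi^{-1}(r\psi(u))$
defines a special matching of $[e,y]$. Corollary~\ref{cor:rec} expresses
$R_{x,y}$ in terms of $R_{x,My}$ and $R_{Mx,My}$. The usual recursion for $r$
expresses $R_{\psi(x),\psi(y)}$ in the same way in terms of
$R_{\psi(x),\psi(My)}$ and $R_{\psi(Mx),\psi(My)}$. Since $My<y$, the two
expressions agree.

The polynomials $P$ are determined \cite[Theorem 5.1.4]{BB} by $P_{y,y}=1$, by
$P_{x,y}=0$ for $x\not\le y$, and by the conditions
\[
\deg P_{x,y}<\frac{\ell(y)-\ell(x)}2,\qquad
q^{\ell(y)-\ell(x)}P_{x,y}(q^{-1})=\sum_{x\le u\le y}R_{x,u}(q)P_{u,y}(q)
\]
for $x<y$. As $\psi$ preserves the order, the length and $R$, it preserves $P$.
\end{proof}

\begin{remark}
Removing regular descents one at a time, Theorem~\ref{thm:main} writes each
$y\in Q$ as $y=udv$, with lengths adding, $d$ principal dihedral and
$My=u\,M(d)\,v$. Formulas of this shape underlie the classification in
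\cite{CM1,CM2}, which also determines exactly which of them define special
matchings.
\end{remark}

\end{document}
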